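\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\begin{document}

\title{DIRECT BARYON PRODUCTION IN QCD: GLUON AMPLITUDES TO ALL MULTIPLICITIES
AND A CEILING ON THE BORN YIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baryons made directly in a hard subprocess have been proposed as the origin of the
``baryon anomaly'' at RHIC. The lowest-order reaction $qq\to B\bar q$ was calculated
by Grozin in 1987. I extend this to any number of equal-helicity gluons, in closed form
and with full color, for any baryon helicity and any distribution amplitude.
Baryon structure enters only through three functions of one variable.
The one-gluon case gives all the tree amplitudes for $qg\to B\bar q\bar q$ and
$qq\to B\bar qg$. These reactions produce helicity-$3/2$ baryons, which are forbidden at
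lowest order. I also derive an upper limit on the Born cross section for direct protons
that holds for every normalized three-quark light-front wavefunction.
At $\sqrt S=200$~GeV, $p_T=3$~GeV and $\alpha_s=0.3$, the limit is below $5\%$ of the
measured yield. With the lattice distribution amplitude it falls to about
$2\times10^{-5}$ of that yield. The Born subprocess therefore cannot account for the
anomaly, even with perfect color transparency.
\end{abstract}

\maketitle

\section{Introduction}

A hadron at large $p_T$ need not be a jet fragment. Its valence quarks can all leave
the hard collision together~\cite{BBG,BGS}. Brodsky's review~\cite{Review}, building on
Refs.~\cite{BS,ABHS}, argues that reactions such as $uu\to p\bar d$ supply a term of order
$\Lambda_{QCD}^4/p_T^8$ in the proton spectrum. Since such protons are born small, they
would escape from a nuclear medium and raise the $p/\pi$ ratio in central collisions.
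The coefficient of the term is left open there.

The closest earlier calculation is that of Grozin~\cite{Grozin}, who obtained the cross
section for isolated nucleons from $qq\to B\bar q$. He also established a selection rule
that forbids baryon helicity $\pm3/2$ in this reaction. I claim no novelty for the
amplitudes without gluons, which appear below as a check and as an
input.\footnote{I rely on the published abstract of Ref.~\cite{Grozin} for its contents
and have not compared formulas term by term.}
This paper goes further in three respects.

\begin{enumerate}
\item The discussion has so far centered on quark-quark collisions, although gluons
dominate the parton flux at RHIC. The amplitudes with external gluons can in fact be
given in closed form. Equation~(\ref{main}) covers any number of gluons of equal helicity.
It includes all helicities of $qg\to B\bar q\bar q$ and $qq\to B\bar qg$, and
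$gg\to B\bar q\bar q\bar q$ with equal beam helicities. I know of no earlier calculation
of these amplitudes.

\item The absence of helicity-$3/2$ baryons is special to the Born term.
One gluon removes the zero, and Eq.~(\ref{h32}) is the leading amplitude.

\item The Born rate depends on inverse moments of the distribution amplitude, which a
few lattice moments do not determine. One might hope that an unusual wavefunction makes
the rate large enough. Conservation of probability prevents this, as
Eq.~(\ref{ceiling}) shows.
\end{enumerate}

I work at tree level with massless quarks in the hard amplitude. I adopt the collinear
factorization~\cite{LB} on which the direct mechanism itself is based.

\section{Direct Production of a Baryon with Gluons}

Take all momenta outgoing: a baryon $P$, three antiquarks $k_1,k_2,k_3$, and $n$ gluons
$k_g$ of positive helicity. Physical channels follow by crossing, and negative-helicity
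gluons by parity. Let $s_a=2P\cdot k_a$ and $s_{ab}=2k_a\cdot k_b=\la ab\ra[ba]$.
The quark on the same fermion line as antiquark $i$ has momentum $x_iP$ and helicity
$h_i/2$, with $h_i=\pm1$.

The leading-twist distribution amplitudes are defined along a null direction $\nu$ by
\begin{equation}
\la0|\epsilon^{abc}q_a(r_1\nu)\,q_b(r_2\nu)\,q_c(r_3\nu)|B\ra
=\frac14\sum_h u_{h_1}(P)\otimes u_{h_2}(P)\otimes u_{h_3}(P)
\int[dx]\,e^{-iP\cdot\nu\sum x_ir_i}\,\Phi_h(x).
\label{DA}
\end{equation}
Here $[dx]=dx_1dx_2$, flavor labels and gauge links are implicit, and $\Phi_h$ is real.
This is the normalization of Refs.~\cite{BLMP,Lattice}. For the proton,
$\Phi^{uud}_{+-+}\equiv\Phi$ integrates to $f_N$. Isospin and Fermi statistics give
\begin{equation}
\Phi^{duu}_{+-+}=\Phi(x_3,x_2,x_1),\qquad
\Phi^{udu}_{+-+}=-\Phi(x_1,x_2,x_3)-\Phi(x_3,x_2,x_1).
\label{iso}
\end{equation}
Let $H$ be the parton amplitude for three distinct fermion lines, with the quark
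spinors taken at momentum $P$. The baryon amplitude is then
\begin{equation}
{\cal M}=\frac1{24}\int[dx]\,\Phi_h(x)\,\la\epsilon|H(x),
\label{proj}
\end{equation}
where $\la\epsilon|$ contracts the quark colors with $\epsilon_{abc}$. The factor is
$1/4$ from Eq.~(\ref{DA}) times $1/6$ from color. Exchange graphs for identical quarks
are already contained in the matrix element (\ref{DA}).

It is convenient to rescale the angle spinors so that $\la Pa\ra=1$ for every parton $a$.
Then $\la ab\ra=z_a-z_b\equiv z_{ab}$ for complex numbers $z_a$, and momentum conservation gives
\begin{equation}
\sum_as_a=0,\qquad\sum_as_az_a=0 .
\label{cons}
\end{equation}
The physical spinors are restored by the factor
${\cal N}=\prod_i\la Pi\ra^{h_i}\prod_g\la Pg\ra^{-2}$, in which $|\la Pa\ra|^2=|s_a|$.

Choose an ordering $(i,j,l)$ of $(1,2,3)$ and a subset $S$ of the gluons, possibly empty.
The cluster $\{i\}\cup S$ defines
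\begin{equation}
K=k_i+\sum_{g\in S}k_g,\qquad\sigma=2P\cdot K,\qquad
\xi=-\frac{K^2+i0}{\sigma},\qquad
z_Q=\frac1\sigma\sum_{a\in\{i\}\cup S}s_az_a .
\end{equation}
The spinor $|Q\ra$ has $\la PQ\ra=1$ and coordinate $z_Q$.
Put $|f_i\ra=|P\ra$ if $h_i=-1$, and $|f_i\ra=|i\ra$ if $h_i=+1$.
The helicity factors are
\begin{equation}
b_\I=\la f_iQ\ra^2\la f_jf_l\ra^2,\qquad
b_\II=\begin{cases}b_\I,&h_j=+1,\\
\la f_iP\ra^2\la f_lQ\ra^2,&h_j=-1.\end{cases}
\label{b}
\end{equation}

Color is carried by the eikonal strings
\begin{equation}
W_{ab}=1+\sum_{m\ge1}\sum_{g_1,\dots,g_m}
\frac{\la ab\ra\;T^{A_{g_1}}\cdots T^{A_{g_m}}}
{\la ag_1\ra\la g_1g_2\ra\cdots\la g_mb\ra},
\qquad{\rm Tr}\,T^AT^B=\tfrac12\delta^{AB}.
\end{equation}
The string $W$ is built from the gluons in $S$, and $W'$ from the remaining gluons.
In any product one keeps the terms in which each gluon occurs exactly once.
With $[\cdots]_i$ acting on fermion line $i$, define
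\begin{align}
C_\I&=\la\epsilon|\,[W_{PQ}T^BW_{Qi}]_i\,[W'_{PQ}T^BW'_{Qj}]_j\,[W'_{Pl}]_l,\nonumber\\
C_\II&=\la\epsilon|\,[W_{Pi}]_i\,[W_{PQ}W'_{QP}T^BW'_{Pj}]_j\,[T^BW'_{Pl}]_l .
\label{C}
\end{align}
Finally, introduce three transforms of the distribution amplitude,
\begin{equation}
G_i(\xi)=\int[dx]\,\frac{w(x)\,\Phi_h(x)}{x_i-\xi},\qquad
w(x)=\prod_{i:\,h_i=+1}\frac1{x_i}.
\end{equation}

The central result is that, for every $n$ and every choice of flavors and quark helicities,
\begin{equation}
\boxed{\;{\cal M}=-\frac{h_1h_2h_3}{9}\,g_s^4(\sqrt2g_s)^n\,{\cal N}\,{\cal S},\qquad
{\cal S}=\sum_{(i,j,l)}\sum_S
\frac{b_\I C_\I\,G_i(\xi)+b_\II C_\II\,G_l(1-\xi)}{\sigma\,z_{Qj}}\;}
\label{main}
\end{equation}
Thus, however many gluons take part, each helicity and flavor amplitude probes only the
three one-dimensional marginals of $w\Phi_h$. Each amplitude is linear in $\Phi_h$, which
has dimension two. All these channels therefore have the same twist as the Born term.

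\section{Derivation from MHV Vertices}

I use two published results.

The first is the expansion of Cachazo, Svr\v cek and Witten~\cite{CSW}, which also holds
with massless quarks~\cite{CSWq}. A tree amplitude with three negative-helicity legs is
the sum of all graphs in which two MHV amplitudes are joined by a propagator $1/Q^2$.
The internal line is assigned the spinor $|Q\ra=\gamma\cdot Q\,|\eta]$, and the sum is
independent of the reference spinor $|\eta]$. This expansion was applied to
multi-collinear limits in Ref.~\cite{BGKM}.

The second is the form of the MHV amplitudes with quarks~\cite{MP}. For one quark line
$(q,k)$ with a negative-helicity gluon $r$, and for two distinct quark lines, they are
\begin{align}
V_1&=-\sqrt2g_s\,h\,\frac{\la fr\ra^2}{\la qk\ra}\;W_{qr}T^BW_{rk},\nonumber\\
V_2&=-2g_s^2\,hh'\,\frac{\la ff'\ra^2}{\la qk\ra\la q'k'\ra}\;
[W_{qo}T^BW_{ok}]\otimes[W_{q'o}T^BW_{ok'}] .
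\label{V}
\end{align}
Here $f$ is the negative-helicity end of a line, and each positive-helicity gluon
supplies a further factor $\sqrt2g_s$. The spinor $o$ is arbitrary. Indeed, the color
Fierz identity and the eikonal identity $W_{ab}W_{bc}=W_{ac}$ turn $V_2$ into its usual
sum of a $U(3)$ term and a $-1/3$ term. I take $o=P$.

The signs with which vertices are joined follow from factorization on the pole,
${\cal M}\to-{\cal M}_L{\cal M}_R/Q^2$. With $|{-Q}\ra=|Q\ra$ and $|{-Q}]=-|Q]$, the sum
over internal states contributes $-1$ for a gluon and $h_j$ for a quark on line $j$.
A gluon propagator therefore gives $+V_LV_R/Q^2$, and a quark propagator gives
$-h_jV_LV_R/Q^2$.

Our amplitude has one negative-helicity leg on each fermion line and no other.
Only an internal gluon can supply a further negative-helicity gluon, so there are
exactly two kinds of graph.

{\it Type I.} A gluon joins $V_1$, containing line $i$ and the gluons $S$, to $V_2$,
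containing lines $j$ and $l$. The propagator denominator is $(K+x_iP)^2=\sigma(x_i-\xi)$.

{\it Type II.} A quark on line $j$ joins two vertices $V_2$. The first contains line $i$,
the baryon quark $j$ and the gluons $S$. The second contains antiquark $j$ and line $l$.
The denominator is $(K+(1-x_l)P)^2=-\sigma(x_l-1+\xi)$.

Now let the three quarks become collinear, and choose $|\eta]=|P]$. No Feynman propagator
is made of baryon quarks alone, and no denominator in Eq.~(\ref{V}) joins two of them.
The limit is therefore smooth at generic kinematics, graph by graph.

The purpose of this choice is that
\begin{equation}
\gamma\cdot(K+xP)\,|P]=\gamma\cdot K\,|P]=\sigma|Q\ra
\end{equation}
does not depend on $x$. The scale of $|Q\ra$ cancels between the two vertices.
Apart from the propagator, the momentum fractions then appear only in the quark spinors
$\sqrt{x_i}\,|P\ra$. Equation~(\ref{V}) contains $\sqrt{x_i}$ for $h_i=-1$ and
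$1/\sqrt{x_i}$ for $h_i=+1$. Dividing by $\sqrt{x_1x_2x_3}$ to obtain $H$ leaves $w(x)$.

In each graph, one vertex $V_2$ contains two baryon quarks. Since $W_{PP}=1$, its two
generators act directly on $\la\epsilon|$ and give $-2/3$.

In type I, the internal gluon has positive helicity at $V_2$ and is inserted in $W'_{Pj}$
or in $W'_{Pl}$. These are the orderings $(i,j,l)$ and $(i,l,j)$. The first insertion
replaces $W'_{Pj}$ by $\sqrt2g_s\,W'_{PQ}T^BW'_{Qj}/z_{Qj}$. The color factor is thus
$C_\I$, the numerator is $b_\I$, and the coefficient is $4h_1h_2h_3g_s^4$.

In type II, the second vertex supplies $1/\la Qj\ra=1/z_{Qj}$, and the color factor is
$C_\II$. On line $j$, the negative-helicity ends in the two vertices are $(Q,j)$ if $h_j=+1$
and $(P,Q)$ if $h_j=-1$. This gives $b_\II$. The coefficient is $-4h_1h_2h_3g_s^4$.

Adding the two types,
\begin{equation}
\la\epsilon|H=-\frac83h_1h_2h_3\,g_s^4(\sqrt2g_s)^n{\cal N}\,w(x)
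\sum_{(i,j,l)}\sum_S\frac1{z_{Qj}}
\left[\frac{b_\I C_\I}{(K+x_iP)^2}-\frac{b_\II C_\II}{(K+(1-x_l)P)^2}\right].
\label{H}
\end{equation}
Substitution in Eq.~(\ref{proj}) proves Eq.~(\ref{main}).

The convolutions converge for smooth $\Phi_h=O(x_1x_2x_3)$. Each term has a single
$x$-dependent propagator, so there is no pinch. At generic kinematics its pole reaches
an endpoint only when $S$ is empty. In that case $Q=i$, and $b_\I=0$ for $h_i=+1$, so the
dangerous factor $1/x_i^2$ never occurs. Every surviving term with empty $S$ is bounded
by a multiple of $1/(x_1x_2x_3)$.

For $n=0$ the result can be checked against Feynman graphs. Let lines $a,b$ have $h=-1$
and line $c$ have $h=+1$. The three-gluon graph has zero color factor, and the other six
have color factor $4/9$. Their currents are $\la P|\gamma^\mu|a]$, $\la P|\gamma^\mu|b]$
and $\la c|\gamma^\mu|P]$. A graph vanishes unless the gluon next to the outgoing quark
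on the middle line comes from a line of opposite helicity. The four survivors are
\begin{equation}
\frac{4\la Pc\ra[ba]}{(1-x_b)x_bx_c\,s_bs_c}
+\frac{4\la Pc\ra[ba]}{(1-x_b)x_ax_b\,s_as_b}+(a\leftrightarrow b).
\end{equation}
With Eq.~(\ref{proj}) they give
\begin{equation}
{\cal M}=-\frac{2g_s^4}{27}\la\epsilon|\,\frac{\la Pc\ra[ba]}{s_1s_2s_3}
\int[dx]\,\frac{\Phi_h}{x_c}
\left[\frac{s_a-s_c}{x_b(1-x_b)}-\frac{s_b-s_c}{x_a(1-x_a)}\right].
\label{born}
\end{equation}
In Eq.~(\ref{H}) one has $C_\I=C_\II=-\frac23\la\epsilon|$, and Eq.~(\ref{cons}) gives
$(z_{ab},z_{bc},z_{ca})=(s_c,s_a,s_b)/[ba]$. Type I then supplies the $1/x$ parts of
Eq.~(\ref{born}) and type II the $1/(1-x)$ parts, with the same sign and normalization.

\section{The Gluon-Induced Subprocess}

For $n=1$, Eq.~(\ref{main}) and its parity image exhaust the helicities.
The color vectors $e_i=\la\epsilon|T_i^A$ obey
\begin{equation}
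\sum_ie_i=0,\qquad e_ie_i^\dagger=8,\qquad e_ie_j^\dagger=-4,\qquad
e_i\,T_i^BT_j^B=-\tfrac16e_i-\tfrac12e_j\quad(i\ne j).
\end{equation}
Put $u_\I=(e_i-e_j)/2$ and $u_\II=(3e_i+2e_j)/6$. Expanding Eq.~(\ref{C}) to first order
gives, for $X=\I,\II$,
\begin{align}
S=\emptyset:&\quad C_X=-\frac{u_X}{z_{gi}}
-\frac23\Big(\frac{e_j}{z_{gj}}+\frac{e_l}{z_{gl}}\Big),
&&\sigma=s_i,\quad\xi=0,\quad z_Q=z_i;\nonumber\\
S=\{g\}:&\quad C_X=\frac1{z_{gi}}\Big(\frac{\sigma_i}{s_i}u_X-\frac23e_i\Big),
&&\sigma=\sigma_i\equiv s_i+s_g,\quad\xi=\xi_i\equiv-\frac{s_{ig}}{\sigma_i}.
\label{one}
\end{align}
In the second case, Eq.~(\ref{cons}) gives $z_{Qj}=s_lz_{jl}/\sigma_i$ and
$z_{iQ}=s_gz_{ig}/\sigma_i$.

The only new propagator is $(k_i+k_g+xP)^2=(1-x)s_{ig}+x\,s_{jl}$. In any $2\to3$ channel
with an outgoing baryon, $s_{ig}$ and $s_{jl}$ have the same sign. Hence the poles lie
outside $0\le x\le1$, and the one-gluon convolutions have no absorptive part.

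Two limits test the color algebra and the relative signs.

First, let the gluon become collinear with antiquark $i$, so that $z_{gi}\to0$.
In the clusters containing $i$, the propagators become $xs_i$ and $x\sigma_i$, and the terms
in $u_X$ cancel. What remains is $e_i/z_{gi}$ times the Born amplitude with
$k_i\to k_i+k_g$. This is the required splitting behavior.

Second, individual terms have poles at $z_{jl}=0$, where no Feynman graph is singular.
At that point $s_{jl}=0$, and the new propagator equals $-(1-x)\sigma_i$.
Equations~(\ref{b}) and (\ref{one}) show that $b_\I C_\I$ for $(i,j,l;\{g\})$ then equals
$b_\II C_\II$ for $(l,j,i;\emptyset)$, and likewise with I and II exchanged.
The poles cancel in pairs for every helicity.

If all $h_i=-1$, both factors (\ref{b}) vanish for every $n$. If all $h_i=+1$, only
the terms with empty $S$ vanish. Together these statements give Grozin's zero at $n=0$.
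For $n=1$ and baryon helicity $+3/2$ one finds instead
\begin{equation}
{\cal S}_{+++}=s_g^2\sum_{(i,j,l)}\frac{z_{gi}z_{jl}}{\sigma_i^2s_l}
\left[\Big(\frac{\sigma_i}{s_i}u_\I-\frac23e_i\Big)G_i(\xi_i)
+\Big(\frac{\sigma_i}{s_i}u_\II-\frac23e_i\Big)G_l(1-\xi_i)\right].
\label{h32}
\end{equation}
A $\Delta$ or $\Omega$ of helicity $\pm3/2$ is thus produced at the same twist as a proton,
with one more power of $\alpha_s$ in the rate.

To see the size of the new channel, consider $q(1)\,g\to p\,\bar q(2)\,\bar q(3)$ with the
three final particles transverse to the beams and $120^\circ$ apart.
In units $p_T=1$, and with $\omega=i\sqrt3$,
\begin{equation}
s_1=s_g=-3,\quad s_2=s_3=3,\quad s_{1g}=9,\quad s_{2g}=s_{3g}=-3,\quad
z_1=-z_g=\tfrac12,\quad z_2=-z_3=\tfrac\omega6 .
\end{equation}
Here $\sigma_2=\sigma_3=0$, so the clusters $\{2,g\}$ and $\{3,g\}$ are taken as limits.
For baryon helicity $\pm1/2$, such a cluster $\{a,g\}$ survives only when
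$(h_a,h_b,h_c)=(+,+,-)$. Put $Y=s_gz_{ag}$ and use $Y+s_cz_{bc}=\sigma_az_{ab}$.
Its contribution to ${\cal S}$ is then
\begin{equation}
\frac{Y}{z_{ga}z_{bc}s_{ag}}\int[dx]\,w\Phi_h
\left[\frac{YR_c}{s_b}-\frac{YR_b}{s_c}+\frac{4z_{ab}e_a}{3s_b}\right],\qquad
R_j=\frac{5e_j}{6s_a}+\frac{2x_je_a}{3s_{ag}} .
\end{equation}
For the asymptotic form $\Phi_h=120f_Nx_1x_2x_3$ all integrals are elementary.
With $d=e_2-e_3$, which is orthogonal to $e_1$ and has $dd^\dagger=24$, they give
\begin{center}
\begin{tabular}{c|c|c|c}
$h_1h_2h_3$&${\cal S}/f_N$&$|{\cal S}/f_N|^2$&$|{\cal N}|^2$\\ \hline
$+--$&$15e_1+15(1-\ln3)\,\omega d$&1958&$1/27$\\
$-+-$&$\frac53(7-\omega)e_1+\frac{20}3(2+\omega)d$&8622&$1/27$\\
$-++$&$-\frac{50}3e_1-\frac{20}9\omega d$&2578&$1/3$\\
$+-+$&$\frac5{18}\left[(13+17\omega)e_1+(1+5\omega-9\omega\ln3)d\right]$&774&$1/3$
\end{tabular}
\end{center}
At the same point, and for the same shape of $\Phi_h$, the coefficient of $\ln3$ in
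Eq.~(\ref{h32}) is $-\frac53\omega d$ times the normalization constant. The remaining
terms are algebraic, so the helicity-$3/2$ amplitude does not vanish after convolution.

The second and fourth rows count twice, by the symmetry $2\leftrightarrow3$.
This gives $\sum|{\cal NS}|^2\simeq2087f_N^2$. Parity supplies a factor 2, the flavor sum
(\ref{iso}) a factor 6, and the initial spin and color average a factor $1/96$. Hence
\begin{equation}
\sum_{\rm flavors}\overline{|{\cal M}|^2}(qg\to p\bar q\bar q)
\simeq6.4\,\frac{g_s^{10}f_N^2}{p_T^6}.
\label{point}
\end{equation}

\section{A Wavefunction-Independent Ceiling on the Born Cross Section}

For the proton, Eq.~(\ref{born}) involves two moments,
\begin{equation}
I_{1,3}=\int[dx]\,\frac{y_{1,3}\,\Phi}{x_1x_2x_3},\qquad
y_1=\frac{x_1}{x_1+x_2},\qquad y_3=\frac{x_3}{x_3+x_2}.
\end{equation}
The integral in Eq.~(\ref{born}) is $\kappa_a(s_a-s_c)-\kappa_b(s_b-s_c)$.
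By Eq.~(\ref{iso}), the three flavor assignments have $(\kappa_a,\kappa_b)$ equal to
$(I_1,I_3)$, $(I_3,I_1)$ and $-(I_1+I_3)(1,1)$.

Square this expression, multiply by $|\la Pc\ra[ba]|^2=s_c^2$, and sum over $c$ and flavors.
The result is a symmetric quartic in $(s_1,s_2,s_3)=(t,u,s)$. Since $s+t+u=0$, it must be
a multiple of $(s^2+t^2+u^2)^2$. Evaluation at $(1,-1,0)$ fixes the multiple to be
$3{\cal I}^2$, where
\begin{equation}
{\cal I}^2=I_1^2-I_1I_3+I_3^2=I_+^2+3I_-^2,\qquad I_\pm=\tfrac12(I_1\pm I_3).
\end{equation}
Including two baryon helicities, the color sum 6 and the average $1/36$,
\begin{equation}
\sum_{uu,\,ud,\,du}\overline{|{\cal M}|^2}
=\frac{4g_s^8\,{\cal I}^2}{729}\,\frac{(s^2+t^2+u^2)^2}{(stu)^2}.
\label{sum}
\end{equation}

The invariant cross section is
$\pi^{-1}\sum\int dy'\,F_1F_2\,\overline{|{\cal M}|^2}/(16\pi s^2)$.
Here $y'$ is the recoil rapidity, and $F_{1,2}$ are the momentum densities $xq(x)$ of the
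two beams. Put $\tau=-t/s$ and $v=\tau(1-\tau)$, so that $dy'=d\tau/v$ and $s=p_T^2/v$.
At midrapidity both momentum fractions exceed $x_T/2$. Suppose that $xu$ and $xd$ are at
most $F$ in this range. Then
\begin{equation}
E\frac{d\sigma}{d^3p}\le\frac{256\pi^2\alpha_s^4F^2{\cal I}^2}{729\,p_T^8}
\int_0^1d\tau\,v(1-v)^2=\frac{64\pi^2}{1701}\,\frac{\alpha_s^4F^2{\cal I}^2}{p_T^8}.
\label{pdf}
\end{equation}

It remains to bound ${\cal I}$. The idea that Fock-state normalization constrains hadronic
wavefunctions goes back to Brodsky, Huang and Lepage~\cite{BHL}.
Let $\psi$ be the $L_z=0$ three-quark wavefunction, and let $\psi_\pm$ be its even and odd
parts under $1\leftrightarrow3$. With $[d^2k]=d^2k_1d^2k_2/(16\pi^3)^2$, one has~\cite{BLMP}
\begin{equation}
\Phi=4\sqrt6\int[d^2k]\,\psi,\qquad
\int[dx][d^2k]\,\big(3|\psi_+|^2+|\psi_-|^2\big)\le1 .
\end{equation}
As in light-front perturbation theory~\cite{LB}, I define the distribution amplitude at
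the scale $\Lambda$ by a cutoff, $\sum_i(k_{\perp i}^2+m_i^2)/x_i<\Lambda^2$.
Nothing is assumed about the shape or sign of $\psi$.

The cutoff implies $x_i\ge x_0=m^2/\Lambda^2$, where $m$ is the smallest quark mass.
The allowed transverse momenta lie inside an ellipsoid of volume $\pi^2\Lambda^4x_1x_2x_3/2$.
The Schwarz inequality in $k_\perp$ therefore gives
\begin{equation}
3\|\Phi_+\|^2+\|\Phi_-\|^2\le\frac{3\Lambda^4}{16\pi^4},\qquad
\|\Phi\|^2\equiv\int[dx]\,\frac{\Phi^2}{x_1x_2x_3}.
\label{norm}
\end{equation}

Let $\ell=\ln(1/x_0)$, and restrict the following integrals to $x_i\ge x_0$.
We have $1/(x_1x_2x_3)=\sum_{i<j}1/(x_ix_j)$, and the average of $y_1^2$ over
$1\leftrightarrow2$ is at most $1/2$. Hence
\begin{equation}
I_+^2\le\|\Phi_+\|^2\int[dx]\,\frac{y_1^2}{x_1x_2x_3}\le\tfrac32\ell^2\|\Phi_+\|^2 .
\end{equation}
For the odd part, use $y_1-y_3=x_2(x_1-x_3)/[(x_2+x_3)(1-x_3)]$.
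When $x_1>x_3$, one has $(x_1-x_3)^2/x_1\le1-2x_3\le(1-x_3)^2$. The region $x_1<x_3$
contributes equally, so
\begin{equation}
I_-^2\le\frac{\|\Phi_-\|^2}4\int[dx]\,\frac{(y_1-y_3)^2}{x_1x_2x_3}
\le\frac{\|\Phi_-\|^2}2\int_{x_0}^1\!\int_{x_0}^1\frac{dx_2dx_3}{x_2x_3}\,
\frac{x_2^2}{(x_2+x_3)^2}\le\tfrac14\ell^2\|\Phi_-\|^2 .
\end{equation}
It follows that ${\cal I}^2\le\frac34\ell^2(3\|\Phi_+\|^2+\|\Phi_-\|^2)
\le9\ell^2\Lambda^4/(64\pi^4)$. Inserting this in Eq.~(\ref{pdf}) gives the ceiling
\begin{equation}
\boxed{\;E\frac{d\sigma^{\rm Born}}{d^3p}(NN\to pX)\le
\frac{\alpha_s^4F^2}{189\pi^2}\,\frac{\Lambda^4}{p_T^8}\,\ln^2\frac{\Lambda^2}{m^2}\;}
\label{ceiling}
\end{equation}
for every normalized three-quark wavefunction.

\section{Consequences for the Baryon Anomaly}

Take $\sqrt S=200$~GeV and $p_T=3$~GeV, where the anomaly is pronounced.
The measured proton cross section in $pp$ collisions is a few times
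$10^{-4}$~mb/GeV$^2$~\cite{STAR,PHENIXpp}. I use only that it exceeds
$10^{-4}$~mb/GeV$^2$. I set $\alpha_s=0.3$ and $F=1$. The latter lies above the $u$ and $d$
momentum densities of global fits for $x\ge0.015$ at this scale.

With $\Lambda=p_T$ and $m=2$~MeV, Eq.~(\ref{ceiling}) gives $4.5\times10^{-6}$~mb/GeV$^2$.
This is less than $5\%$ of the data, although it allows the whole proton to be in its
three-quark state with the most favorable shape.

A realistic wavefunction gives far less. The lattice determination~\cite{Lattice} is
\begin{equation}
\Phi=120x_1x_2x_3\left[f_N+21\varphi_{10}(x_1-x_3)
+7\varphi_{11}(x_1-2x_2+x_3)+\cdots\right],
\end{equation}
with $(f_N,\varphi_{10},\varphi_{11})=(3.29,\,0.181,\,0.118)\times10^{-3}$~GeV$^2$ at 2~GeV.
Keeping these terms, $I_+=30f_N+70\varphi_{11}$ and $I_-=70\varphi_{10}$, so
${\cal I}^2=0.012$~GeV$^4$. Equation~(\ref{pdf}) then gives at most
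$2.1\times10^{-9}$~mb/GeV$^2$, or about $2\times10^{-5}$ of the reference value.
Even $\alpha_s=1$ would leave this fraction below $0.3\%$.

Color transparency can at best let every direct proton escape. The direct yield then
scales with the number of binary collisions. The measured proton yield in Au+Au also
scales in this way, and per collision it exceeds the $pp$ yield~\cite{PHENIXAA}.
The same limits therefore hold for the direct Born fraction in central collisions.
This subprocess cannot produce the observed rise of $p/\pi$.

Could the large gluon flux make up the difference? At the symmetric point,
Eq.~(\ref{point}) can be compared with the Born value $(100/9)g_s^8f_N^2/p_T^4$, which
follows from Eq.~(\ref{sum}) at $90^\circ$ for the same asymptotic $\Phi$.
The two are weighted by $1/s^2$, with $s=9p_T^2$ and $s=4p_T^2$ respectively.
The extra antiquark brings a factor $p_T^2/(16\pi^2)$ per unit of
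$dy\,d\ln k_T^2\,d\phi/2\pi$. The two beam assignments cancel the factor $1/2$ for the
antiquark pair. For flat quark and gluon momentum densities $F$ and $F_g$, the ratio is
\begin{equation}
\frac{6.4/81}{(100/9)/16}\,\frac{\alpha_s}{4\pi}\,\frac{F_g}F
\simeq0.009\,\alpha_s\frac{F_g}F
\end{equation}
per unit of this phase space. There is no enhancement at this point, whereas the data
would require one of more than four orders of magnitude.

This last comparison is local and is not a bound on the integrated gluon channel.
I have not carried out that integration, which requires an isolation cut and the
subtraction of collinear splittings of the incoming gluon. Nor have I computed the
one-loop correction to $qq\to B\bar q$, or amplitudes with gluons of mixed helicity.
The ceiling (\ref{ceiling}) applies to the Born term only.
Equations~(\ref{main}) and (\ref{one}) supply all the real-emission amplitudes needed to
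extend the test to next-to-leading order.

\end{document}
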